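\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Terminal-Pairability in Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a power of $\log\log n$, how much spare fractional capacity forces an $n$-vertex graph to be path-pairable. If the uniform multicommodity flow fits into the graph with a factor $\sqrt{\log n}\,(\log\log n)^5$ to spare, then every pairing of the vertices can be joined by edge-disjoint paths. A factor $c\sqrt{\log n}/(\log\log n)^2$ is not enough. Consequently, a linear program gives the terminal-pairability threshold of every simple graph within a factor $(\log n)^{1/2+o(1)}$, and the exponent $1/2$ is best possible for this program.
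\end{abstract}
\maketitle

\section{Introduction}

A graph of even order is \emph{path-pairable} if, however its vertices are grouped into pairs, the pairs can be joined by edge-disjoint paths. The notion goes back to a network design problem of Csaba, Faudree, Gy\'arf\'as, Lehel and Schelp \cite{CS}; see also \cite{FGL}. It is the simplest case of \emph{terminal-pairability}. There one is given a graph $G$ and a \emph{demand multigraph} $D$ on the same vertex set. The task is to find a \emph{realization} of $D$: edge-disjoint paths in $G$, one for each edge of $D$ and with the same ends. Let $q(G)$ be the largest integer $q$ such that every demand multigraph of maximum degree at most $q$ has a realization. A graph of even order is path-pairable exactly when $q(G)\ge1$.

This problem has mostly been studied one family at a time: complete graphs \cite{CS,GM}, two-dimensional complete grids \cite{KKL}, complete grids of any dimension \cite{GMM}, and expanders \cite{Fr,AC,BHHS}. The evident obstacle is always a lack of capacity. We ask how close this comes to being the only obstacle in an arbitrary graph.

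Capacity is measured by a linear program. Let $G$ be connected, with $n\ge2$ vertices. For every ordered pair $(u,v)$ choose a probability distribution $\mu_{uv}$ on $uv$-paths, and write $\mu_{uv}(e)$ for the probability that the edge $e$ is used. The \emph{throughput} $\tau(G)$ is the largest $\tau$ for which one can achieve
\[
\sum_{u,v}\mu_{uv}(e)\le \frac n\tau\qquad\text{for every edge }e.
\]
By routing through a random intermediate vertex \cite{VB}, every demand multigraph of maximum degree at most $\tau(G)$ can be routed fractionally. Conversely, averaging realizations of a random maximum matching, each of whose edges is taken $q(G)$ times, gives
\[
q(G)\le 2\tau(G).
\]
For the complete grid $K_t^d$ we have $\tau=t/2$, and Gy\H ori, Mezei and M\'esz\'aros \cite{GMM} proved that $q\ge t/6-O(1)$. Thus in that family the two parameters agree up to a constant factor.

Less is known for general graphs. Leighton and Rao \cite{LR} showed that the edge expansion determines $\tau$ within a factor $O(\log n)$. Randomized rounding turns flows into paths, but these paths share edges \cite{RT,LRS}. Rao and Zhou \cite{RZ} obtain edge-disjoint paths for a $1/\mathrm{polylog}\,n$ fraction of the fractional optimum, provided that the edge-connectivity is $\Omega(\log^5n)$. Gaps between fractional and edge-disjoint routing are known for specially placed pairs \cite{GVY,ACG}. Those examples do not apply to $\tau$, which requires that \emph{all} pairings be fractionally routable. We prove two bounds that match up to a power of $\log\log n$.

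\begin{thm}\label{main}
Let $n$ be sufficiently large and let $G$ be an $n$-vertex graph, possibly with parallel edges. If
\[
\tau(G)\ge\sqrt{\log n}\,(\log\log n)^5,
\]
then $q(G)\ge1$. In particular, $G$ is path-pairable if $n$ is even.
\end{thm}

\begin{thm}\label{lower}
There is a constant $c>0$ such that, for infinitely many even $n$, some simple $n$-vertex graph $G$ satisfies
\[
\tau(G)\ge \frac{c\sqrt{\log n}}{(\log\log n)^2}
\]
and is not path-pairable. In fact, almost every pairing of its vertices has no realization.
\end{thm}

Theorem \ref{main} extends to demands of any degree.

\begin{corollary}\label{cor}
Every connected simple graph $G$ on sufficiently many vertices $n$ satisfies
\[
\left\lfloor\frac{\tau(G)}{4\sqrt{\log n}\,(\log\log n)^5}\right\rfloor\le q(G)\le2\tau(G).
\]
\end{corollary}

\begin{proof}
Put $K(n)=\sqrt{\log n}\,(\log\log n)^5$ and suppose that the left-hand side is $q\ge1$. Since $G$ is simple, $q\le\tau(G)\le n-1$. Hence $n'=n(q+1)\le n^2$ and $K(n')\le2K(n)$. Attach $q$ new vertices to each vertex of $G$, each by $\lceil2K(n')\rceil$ parallel edges. The new graph has $n'$ vertices and throughput at least $\min\{\tau(G)/(q+1),K(n')\}=K(n')$. By Theorem \ref{main}, every matching on the new vertices has a realization. This realizes every demand multigraph of maximum degree at most $q$ in $G$.
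\end{proof}

We use the following notation. Logarithms are natural unless a base is shown, and asymptotic notation refers to $n\to\infty$. For a vertex set $S$, the numbers of edges leaving $S$ and inside $S$ are $\delta(S)$ and $e(S)$; a subscript names the graph or edge set. For a function $y$ on the edges, $y(P)$ is its sum over $P$. The Laplacian of an edge multiset $F$ is $L_F$, so that $f^{\mathsf T}L_Ff=\sum_{uv\in F}(f(u)-f(v))^2$. We write $\preceq$ for the positive semidefinite order. Counting the pairs separated by a cut gives
\begin{equation}\label{cut}
\delta_G(S)\ge\tau(G)|S|\qquad\text{whenever }|S|\le n/2.
\end{equation}

\section{Proof of Theorem \ref{main}}

Put
\[
\ell=\log n,\qquad\lambda=\log\ell,\qquad K=\sqrt\ell\,\lambda^5,\qquad b=\ell\lambda^3,
\]
and assume $\tau(G)\ge K$. Reducing every edge multiplicity to at most $\lceil Kn\rceil$ preserves this assumption, so we may suppose that $|E(G)|\le n^4$.

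Here is the plan, with powers of $\lambda$ ignored. We split $G$ into expanding \emph{pieces} and about $n\ell$ \emph{weak} edges. A typical flow path has about $\ell/K$ weak edges, and each of them is wanted by another path with probability about $1/K$. Hence most paths can avoid collisions on weak edges. Inside the pieces we allow collisions. They have density about $1/K^2$, and each is repaired by a detour that costs about $\ell$. Both estimates ask for $K^2\gg\ell$. This joins nearly all pairs. The remaining pairs use an auxiliary network that is built at the same time.

We need the matrix Chernoff bound, which for $w=1$ is the usual one.

\begin{thm}[\cite{Tr}]\label{chernoff}
Let $X$ be a sum of independent random positive semidefinite $w\times w$ matrices, each of norm at most $m$. If $x\ge6\|\E X\|$, then $\PP(\|X\|\ge x)\le w2^{-x/m}$.
\end{thm}

We also need the Bernoulli case of a theorem of Kyng, Luh and Song, which refines that of Marcus, Spielman and Srivastava \cite{MSS}.

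\begin{thm}[\cite{KLS}]\label{kls}
Suppose that $\sum_iu_iu_i^{\mathsf T}\preceq I$, that $\|u_i\|^2\le\varepsilon$ for all $i$, and that $0<\rho<1$. Then some index set $R$ satisfies
\[
\Big\|\sum_{i\in R}u_iu_i^{\mathsf T}-\rho\sum_iu_iu_i^{\mathsf T}\Big\|\le4\sqrt{\rho\varepsilon}.
\]
\end{thm}

\medskip\noindent\textbf{The pieces.}
We extract expanders in the manner of Koml\'os and Szemer\'edi \cite{KS}, using a doubly logarithmic weight as in Seymour's region growing \cite{Se}. Related decompositions appear in \cite{BJS,An}.

Put $\gamma(s)=\log(1+\log s)$ and fix a number $a$. Suppose that some set $W$ with $|W|\ge2$ spans at least $a|W|\gamma(|W|)$ edges of the current graph. Take an inclusion-minimal such $W$ and remove exactly $\lceil a|W|\gamma(|W|)\rceil$ of these edges. They form a \emph{piece} $H$ with vertex set $W$.

We first do this for as long as possible with $a=\ell^3$, obtaining pieces of the \emph{first kind}. We then do it with $a=\ell\lambda^5$, obtaining pieces of the \emph{second kind}. The set $E_0$ of remaining edges is the set of \emph{weak} edges. Since $\gamma(n)\le2\lambda$,
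\begin{equation}\label{sparse}
\text{every set $S$ spans at most $2\lambda\ell^3|S|$ edges of the second kind, and }e_{E_0}(S)\le2\ell\lambda^6|S|.
\end{equation}

For a piece $H$ with parameter $a$, write
\[
w=|V(H)|,\qquad\beta=\frac a{1+\log w},\qquad M=L_H+\beta I.
\]
By minimality, $e_H(S)\le a|S|\gamma(|S|)$ for every nonempty proper subset $S$ of $V(H)$. Applying this to $S$ and its complement gives $\delta_H(S)\ge a|S|(\gamma(w)-\gamma(|S|))$. Using $\log x\ge1-1/x$, we obtain for all nonempty $S\subseteq V(H)$
\begin{equation}\label{piece}
\delta_H(S)\ge\beta|S|\log\frac w{|S|},\qquad e_H(S)\le2\lambda a|S|.
\end{equation}
In particular, $H$ has minimum degree at least $a/3$.

Call a multiset $F$ of edges of $H$ \emph{$\varepsilon$-thin} if $L_F\preceq\varepsilon M$. For $|S|\le w/2$ we have $\beta|S|\le\delta_H(S)/\log2$. Therefore deleting a $\frac1{10}$-thin set leaves at least half of every cut of $H$.

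\begin{lemma}\label{thin}
Let $P$ be a subgraph of a piece $H$ with maximum degree at most $2$. If $H$ is of the first kind, or $P$ has at most $\ell^3$ edges, then $P$ is $O(1/(\ell\lambda^4))$-thin.
\end{lemma}

\begin{proof}
Discard the isolated vertices of $P$. Then $f^{\mathsf T}L_Pf\le4\sum_{v\in V(P)}f(v)^2$, so $P$ is $(4/\beta)$-thin. This suffices if $H$ is of the first kind or $w\le\ell^{10}$.

Otherwise, given $f$, let $x$ be the $(\lfloor\sqrt w\rfloor+1)$-st largest value of $|f|$, and put $\varphi=\max(|f|-x,0)$. Then $x^2\le\|f\|^2/\sqrt w$, and $\varphi$ is supported on at most $\sqrt w$ vertices. By \eqref{piece}, every subset $S$ of this support has $\delta_H(S)\ge a|S|/3$. Integrating over the level sets of $\varphi^2$ gives
\[
\sum_{uv\in E(H)}|\varphi(u)^2-\varphi(v)^2|\ge\frac a3\|\varphi\|^2,\qquad
\sum_{uv\in E(H)}\min\{\varphi(u),\varphi(v)\}^2\le2\lambda a\|\varphi\|^2.
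\]
Put $Q=\varphi^{\mathsf T}L_H\varphi\le f^{\mathsf T}L_Hf$. For $s,t\ge0$ we have $|s^2-t^2|=(s-t)^2+2|s-t|\min\{s,t\}$. So the Cauchy--Schwarz inequality yields
\[
\frac a3\|\varphi\|^2\le Q+2\sqrt{2\lambda aQ}\,\|\varphi\|,
\]
and hence $\|\varphi\|^2=O(\lambda/a)Q$. Finally,
\[
\sum_{v\in V(P)}f(v)^2\le2\|\varphi\|^2+4\ell^3x^2\le O(\lambda/a)f^{\mathsf T}L_Hf+4\ell^{-2}\|f\|^2=O(\lambda/a)f^{\mathsf T}Mf.\qedhere
\]
\end{proof}

\medskip\noindent\textbf{Short paths.}
In the next two lemmas, $\Gamma$ is a graph on $w$ vertices, where $2\le w\le n$. Its edges have nonnegative lengths $y$ of total at most $Y$, where $Y>0$. The first proof uses the iteration of Blahut \cite{Bl} from rate-distortion theory.

\begin{lemma}\label{centre}
Suppose that $\delta(S)\ge\beta'|S|\log(w/|S|)$ for all nonempty $S$, where $\beta'>0$. Then some ball of radius $O(\lambda Y/(\beta'w))$ contains at least $w/2$ vertices.
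\end{lemma}

\begin{proof}
For a function $f\ge0$ with mean $\bar f$, put $\Ent f=\sum_vf(v)\log(f(v)/\bar f)$. This functional is convex and positively homogeneous, and $\Ent\one_S=|S|\log(w/|S|)$. Integrating over level sets therefore gives
\begin{equation}\label{ent}
\beta'\Ent f\le\sum_{uv\in E(\Gamma)}|f(u)-f(v)|.
\end{equation}

Consider a random pair $(v,z)$ of vertices in which $v$ is uniform. Let $J$ be the mutual information of $v$ and $z$, let $\pi$ be the law of $z$, and let $\Delta=\E\dist(v,z)$. For $t>0$ define a new pair by
\[
\PP(z\mid v)=f_z(v)=\frac{\pi(z)e^{-t\dist(v,z)}}{\sum_{z'}\pi(z')e^{-t\dist(v,z')}}.
\]
For each $v$, this conditional law minimizes $t\,\E\dist(v,z)$ plus the relative entropy with respect to $\pi$. Hence the new mean distance satisfies $t\Delta'\le t\Delta+J$.

For an edge $uv$ we have $f_z(u)\ge e^{-2ty(uv)}f_z(v)$, and so $\sum_z|f_z(u)-f_z(v)|\le4t\,y(uv)$. By \eqref{ent}, the new mutual information is
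\[
J'=\frac1w\sum_z\Ent f_z\le\alpha t,\qquad\text{where }\alpha=\frac{4Y}{\beta'w}.
\]
Thus, if $J\le J_0$, the choice $t=J_0/(2\alpha)$ gives $J'\le J_0/2$ and $\Delta'\le\Delta+2\alpha$.

Start with $z=v$, so that $\Delta=0$ and $J\le\ell$. After $O(\lambda)$ steps we have $J\le1/50$ and $\Delta\le\Delta_0$, where $\Delta_0=O(\lambda\alpha)$. Then $\dist(v,z)\le4\Delta_0$ with probability at least $3/4$. By Pinsker's inequality, making $v$ and $z$ independent lowers this probability by at most $1/10$. Some value of $z$ is therefore the required centre.
\end{proof}

\begin{lemma}\label{escape}
Suppose that $\delta(S)\ge h|S|$ whenever $|S|\le w/2$. Let the edges also have costs $c(e)\in[0,1]$, with total cost at most $g|S|$ inside every set $S$, where $g\ge h>0$. Let $Z,U$ be disjoint nonempty vertex sets with $|U|\ge w/2$. Suppose that $\delta(S)\ge\Psi>0$ whenever $Z\subseteq S\subseteq V(\Gamma)\setminus U$. Then some path $P$ from $Z$ to $U$ satisfies
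\[
y(P)\le\frac{3Y}\Psi,\qquad c(P)\le\frac{15g}h\log_2\frac w{|Z|}.
\]
\end{lemma}

\begin{proof}
Put $J=\log_2(w/|Z|)$ and $x=Yh/(5Jg\Psi)$. Let $f$ be the distance from $Z$ for the lengths $y+xc$, and let $t^*=\min_Uf$. It suffices to show that $t^*\le3Y/\Psi$.

For $0\le t<t^*$ put $S_t=\{f\le t\}$. An edge $uv$ with $f(u)\le t<f(v)$ is \emph{late} at time $t$ if $f(v)-t\le xc(uv)$, and \emph{early} otherwise. It is early for a set of times of measure at most $y(uv)$, and late for a set of measure at most $xc(uv)$. The times at which at least half of the edges leaving $S_t$ are early thus have measure at most $2Y/\Psi$.

To count the other times, split $[0,t^*)$ into at most $J$ intervals, on each of which $s\le|S_t|<2s$ for some $s$. Consider one such interval $[t_1,t_2)$. For $t<t_2-x$, all late edges lie inside $\{f<t_2\}$, a set of fewer than $2s$ vertices. At the times we are counting there are at least $hs/2$ late edges. These times therefore occupy at most $x+2xgs/(hs/2)\le5xg/h$ of the interval. Altogether $t^*\le2Y/\Psi+5Jxg/h=3Y/\Psi$.
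\end{proof}

\medskip\noindent\textbf{Repairing collisions.}
The detours are chosen with a matrix multiplicative weights potential, as in \cite{AK}.

\begin{lemma}\label{repair}
Let $H$ be a piece and let $F\subseteq E(H)$ be $\frac1{20}$-thin. Every demand multigraph $D$ on $V(H)$ with $\deg_D(v)\le\deg_H(v)/b$ for all $v$ has a realization in $H-F$ whose edge set is $\frac1{20}$-thin.
\end{lemma}

\begin{proof}
Put $g=2\lambda a$ and $N=gw/b$. Then $D$ has at most $N$ edges, and $g/\beta=O(\lambda\ell)$. We realize the demands one at a time. Let $F'$ be the set of edges used so far, assume that it is $\frac1{20}$-thin, and put $H'=H-F-F'$. Then $H'$ contains at least half of every cut of $H$.

Suppose that $r$ demands remain. We claim that for any lengths $y$ on $H'$ of total at most $Y$, one of them is joined in $H'$ by a path with at most $\ell^3$ edges and length at most $\eta_rY$. Here
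\[
\eta_r=12\psi_r+O\Big(\frac\lambda{\beta w}\Big),\qquad
\psi_r=\frac2{br}+\frac{4g}{\beta br\log(4N/r)}.
\]

Apply Lemma \ref{centre} to $H'$ with the lengths $y+Y/(gw)$. We get a set $U$ of at least $w/2$ vertices, any two of which are joined by a path of $y$-length $O(\lambda Y/(\beta w))$ with $O(\lambda g/\beta)=O(\lambda^2\ell)$ edges.

Next, let $S$ be a set of at most $w/2$ vertices that meets all $r$ remaining demands. Then
\[
br\le\sum_{v\in S}\deg_H(v)\le2g|S|+\delta_H(S).
\]
So either $\delta_H(S)\ge br/2$, or $|S|\ge s$, where $s=br/(4g)=wr/(4N)\le w/4$. The function $x\log(w/x)$ attains its minimum on $[s,w/2]$ at $s$. Using \eqref{piece} in the second case, we get $\delta_H(S)\ge1/\psi_r$ in both cases.

Let $Z$ consist of the vertices that have no path to $U$ in $H'$ of length at most $6\psi_rY$ with at most $\ell^3/3$ edges. Suppose that $Z$ meets all remaining demands. Apply Lemma \ref{escape} with $c\equiv1$, $h=\beta/3$ and $\Psi=1/(2\psi_r)$. It gives a path from $Z$ to $U$ of length at most $6\psi_rY$ with $O(\lambda\ell^2)$ edges, a contradiction. Hence both ends of some remaining demand lie outside $Z$, and the claim follows.

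Grouping the values of $r$ dyadically shows that $\sum_{r\le N}1/(r\log(4N/r))=O(\lambda)$. Therefore
\[
\sum_{r\le N}\eta_r=O\Big(\frac\ell b+\frac{\lambda g}{\beta b}\Big)=O(1/\lambda).
\]

We now choose the lengths. Put $\sigma=100\ell$, $A=M^{-1/2}L_{F'}M^{-1/2}$ and $\Phi=\tr e^{\sigma A}$. Give an edge $uv$ the length $x^{\mathsf T}e^{\sigma A}x$, where $x=M^{-1/2}(\one_u-\one_v)$. Since $L_H\preceq M$, the total length is at most $\Phi$. Take the path $P$ given by the claim, and put $X=M^{-1/2}L_PM^{-1/2}$. By Lemma \ref{thin} we have $\sigma X\preceq I$, and so $e^{\sigma X}\preceq I+2\sigma X$. The Golden--Thompson inequality gives
\[
\tr e^{\sigma(A+X)}\le\tr(e^{\sigma A}e^{\sigma X})\le\Phi+2\sigma y(P)\le(1+2\sigma\eta_r)\Phi.
\]
Initially $\Phi=w$. So after every step $\|A\|\le(\log w)/\sigma+2\sum_r\eta_r<1/20$. Thus $F'$ stays $\frac1{20}$-thin, and the process realizes all of $D$.
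\end{proof}

\medskip\noindent\textbf{Realizing almost all demands.}

\begin{lemma}\label{most}
Let $D$ be a demand multigraph on $V(G)$ of maximum degree at most $7$. All but at most $n/\ell^4$ of its edges can be realized so that the graph $G^*$ of unused edges satisfies $\delta_{G^*}(S)\ge|S|$ whenever $|S|\le n/2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a reserve.} Put $\rho=\lambda/K$. Apply Theorem \ref{kls} to the vectors $(L_{E_0}+KI)^{-1/2}(\one_u-\one_v)$ for $uv\in E_0$, with $\varepsilon=2/K$. Since $4\sqrt{\rho\varepsilon}=o(\rho)$, we obtain $R\subseteq E_0$ such that for all $S$
\begin{equation}\label{reserve}
|\delta_R(S)-\rho\,\delta_{E_0}(S)|\le o(\rho)\big(\delta_{E_0}(S)+K|S|\big).
\end{equation}
Summing over singletons and using \eqref{sparse} gives $|R|=O(\rho\ell\lambda^6n)=o(Kn)$. By \eqref{cut} and \eqref{reserve}, we have $\delta_{G-R}(S)\ge K|S|/2$ whenever $|S|\le n/2$.

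\emph{Step 2: a flow on cheap paths.} Give cost $1$ to the weak edges, cost $\ell^{-2}$ to the edges in pieces of the second kind, and cost $0$ to the rest. By \eqref{sparse}, the cost inside any set $S$ is at most $g|S|$, where now $g=4\ell\lambda^6$. Call a path \emph{cheap} if it avoids $R$ and has cost at most
\[
p=C\lambda g/K=O(\sqrt\ell\,\lambda^2),
\]
where $C$ is a large absolute constant.

Let $y$ be any lengths of total at most $Y$. Choose $u,v$ uniformly and independently, and then choose a path from $\mu_{uv}$. It contains any given edge with probability at most $1/(Kn)$. So, with probability at least $1/2$, it avoids $R$, has length at most $5Y/(Kn)$ and has cost at most $5g/K$. Hence there is a set $U$ of at least $n/2$ vertices that are all joined to one vertex by such paths.

Put $r_0=\lceil n/\ell^5\rceil$ and let $r_0\le r\le|E(D)|$. Let $Z$ consist of the vertices that have no path to $U$ in $G-R$ of length at most $42Y/(Kr)$ and cost at most $p/3$. If $Z$ met at least $r$ demands, then $|Z|\ge r/7$ and $\log_2(n/|Z|)=O(\lambda)$. Lemma \ref{escape}, with $h=K/2$ and $\Psi=Kr/14$, would then contradict the definition of $Z$. So $Z$ meets fewer than $r$ demands.

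Let $d_i$ be the least length of a cheap path for demand $i$, with $d_i=\infty$ if there is none. As $r\le7n/2$, we have shown that the $r$-th largest $d_i$ is at most $84Y/(Kr)+10Y/(Kn)\le120Y/(Kr)$. Summing over $r$ gives
\[
\sum_i\min\{1,d_i\}\le r_0+\kappa_0Y,
\]
for some $\kappa_0=\Theta(\lambda/K)$ that does not depend on $y$.

Now maximize the total flow on cheap paths, allowing at most $1$ for each demand and at most $\kappa_0$ on each edge. By linear programming duality, the maximum equals
\[
\min_{y\ge0}\Big(\kappa_0\sum_ey(e)+\sum_i\big(1-\min\{1,d_i\}\big)\Big)\ge|E(D)|-r_0.
\]
Discard the at most $2r_0$ demands that receive less than $1/2$, and normalize the flows of the others. Each surviving demand $i$ now has a distribution $\nu_i$ on cheap paths, and $\sum_i\nu_i(e)\le\kappa:=2\kappa_0$ for every edge $e$.

\emph{Step 3: sampling.} For each surviving demand $i$, sample $T=\lceil10\lambda\rceil$ \emph{candidates} from $\nu_i$, all independently. The expected number of candidates through any edge is at most $\theta=T\kappa$. Our parameters satisfy
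\[
p\kappa=O(\lambda^{-2}),\qquad p\theta=O(\lambda^{-1}),\qquad\theta\ge1/b,\qquad\theta^2=o(1/b).
\]
We need three properties of the sample.

(i) Call a candidate \emph{clean} if it shares no weak edge with a candidate of another demand. For a fixed demand $i$, put
\[
X=\sum_Q\sum_{e\in Q\cap E_0}\nu_i(e),
\]
where $Q$ ranges over the candidates of the other demands. The terms indexed by $Q$ are independent and at most $p\kappa$, and $\E X\le p\theta$. By Theorem \ref{chernoff}, $\PP(X\ge1/2)\le2^{-\Omega(\lambda^2)}$. Given the other candidates, if $X<1/2$ then each candidate of $i$ is clean with probability at least $1/2$, independently. Hence $i$ has no clean candidate with probability at most $\ell^{-6}$.

(ii) A candidate has at most $p\ell^2\le\ell^3$ edges in any piece of the second kind. So Lemma \ref{thin} applies to its intersection with every piece $H$. The expected sum of the Laplacians of these intersections is $\preceq\theta M$. By Theorem \ref{chernoff}, the edges of $H$ used by candidates form a $\frac1{20}$-thin set, except with probability $n2^{-\Omega(\ell\lambda^4)}$. There are at most $n^4$ pieces, so with probability $1-o(1)$ this holds in all of them.

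(iii) Fix a piece $H$ and a vertex $v$ of $H$, and put $d=\deg_H(v)$. Let $N_e$ be the number of candidates through $e$. Summing over the edges of $H$ at $v$, put
\[
N=\sum_eN_e,\qquad N'=\sum_e\max\{N_e-1,0\}.
\]
Call $(v,H)$ \emph{overloaded} if $N'>d/b$. Each candidate contributes at most $2$ to $N$, so $\PP(N>6\theta d)\le2^{-3\theta d}$.

Expose the candidates in order. Let $X_j\in\{0,1,2\}$ be the increase of $N'$ at step $j$, and let $m_j$ be its conditional expectation given the earlier steps. Only edges that have already been used can contribute to $m_j$, so $\sum_jm_j\le\theta N$. Since $e^{x/2}\le1+x$ on $[0,2]$, the process $\exp\sum_{i\le j}(X_i/2-m_i)$ is a supermartingale. Therefore
\[
\PP\big((v,H)\text{ is overloaded}\big)\le2^{-3\theta d}+e^{-d/(2b)+6\theta^2d}\le2e^{-d/(3b)}.
\]
Also $\E N^2\le d^2$. By Cauchy--Schwarz, the expectation of $N$ times the indicator that $(v,H)$ is overloaded is at most $2de^{-d/(6b)}$. Recall that $d\ge a/3$. Summing over all $(v,H)$, the expected number of candidates that use an edge of some $H$ at a vertex overloaded in $H$ is at most
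\[
4n^4e^{-\ell^2/(18\lambda^3)}+8\lambda\ell^3n\,e^{-\lambda^2/18}=O(n/\ell^5).
\]

Discard every demand that has such a candidate or has no clean candidate. By Markov's inequality, there is an outcome in which (ii) holds and at most $n/\ell^4$ demands have been discarded in all.

\emph{Step 4: repair.} Choose one clean candidate for each remaining demand. The chosen paths avoid $R$ and use each weak edge at most once. In a piece $H$, let $F$ be the set of edges used by the chosen paths. For each edge of $H$ used by $j\ge2$ of them, create $j-1$ new demands between its ends. By (ii) and (iii), Lemma \ref{repair} applies. Replace the repeated uses of edges by the resulting detours. We obtain edge-disjoint trails, which contain the required paths.

The unused graph $G^*$ contains $R$ and at least half of every cut of every piece. For $|S|\le n/2$, \eqref{cut} and \eqref{reserve} give
\[
\delta_{G^*}(S)\ge\delta_R(S)+\tfrac12\big(\delta_G(S)-\delta_{E_0}(S)\big)\ge(1-o(1))\rho\,\delta_G(S)\ge|S|.\qedhere
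\]
\end{proof}

\medskip\noindent\textbf{The remaining pairs.}
Let a matching of demands on $V(G)$ be given. Put $t=\lfloor\log_2n\rfloor$, and identify the words in $\{0,1\}^t$ with distinct vertices of $G$. Partition the words into \emph{blocks} of size $B$, where $B$ is a power of two with $\ell^3\le B<2\ell^3$. Let $D$ consist of
\begin{itemize}
\item[i)] the given matching;
\item[ii)] for each block, the edges of a path on the vertices of that block;
\item[iii)] one edge for each arc $x_1\dots x_t\to x_2\dots x_tx_{t+1}$ of the de Bruijn digraph, the two loops being regarded as already realized.
\end{itemize}
Then $D$ has maximum degree at most $7$. Apply Lemma \ref{most}, and call the unrealized edges \emph{lost}. Their number is $f\le n/\ell^4$.

The \emph{random walk of a block} starts at a uniform word of the block and reaches an independent uniform word $z\in\{0,1\}^t$ by shifting in the $t$ letters of $z$. Summed over all blocks, the expected number of traversals of any arc is $t/(2B)$. Call a block \emph{good} if its path has no lost edge and its random walk meets a lost arc with probability at most $1/8$. At most $f+8ft/(2B)\le2f$ blocks are not good. There are at least $n/(4\ell^3)>4f$ blocks in all.

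The lost pairs of the matching have at most $2f$ terminals. Choose equally many good blocks, and one vertex in each. Since $\delta_{G^*}(S)\ge\min\{|S|,n-|S|\}$, Menger's theorem joins the terminals bijectively to the chosen vertices by edge-disjoint paths in $G^*$. In this way every lost pair receives two good blocks of its own.

Independently for each lost pair, run the random walks of its two blocks with a common target $z$, conditioned on both avoiding the lost arcs. The conditioning event has probability at least $3/4$. We obtain a route of at most $2t$ arcs between the two blocks, and the expected number of routes through any arc is at most $t/B$. For a fixed route, the probabilities of sharing an arc with each of the other routes thus sum to at most $2t^2/B=o(1)$. By the Lov\'asz Local Lemma, the routes can be chosen pairwise arc-disjoint.

Join each lost pair by its two paths in $G^*$, subpaths of its two block paths, and its route, replacing the edges of $D$ by their realizations. Different pairs of the matching use disjoint edge sets of $G$. This proves Theorem \ref{main}.\qed

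\section{Proof of Theorem \ref{lower}}

Notation from the previous section is no longer in force. We place an expander over each point of a high-dimensional torus, and join these copies by straight \emph{lines}. A flow can cross the torus quickly along the lines. The lines share edges at random, however, so edge-disjoint paths must change direction often, and such paths make slow progress. The use of long paths that share randomly chosen edges is borrowed from \cite{ACG}. The torus is what allows all pairs to be demanded.

\begin{thm}[\cite{LPS}]\label{lps}
Let $p,p'\equiv1\pmod4$ be primes, with $p'>p^8$ and $p$ a square modulo $p'$. There is a simple $(p+1)$-regular graph on $p'(p'^2-1)/2$ vertices, of girth at least $2\log_pp'$, whose adjacency eigenvalues other than the largest have absolute value at most $2\sqrt p$.
\end{thm}

Let $p\equiv1\pmod4$ be a large prime. By the Siegel--Walfisz theorem there is a prime $p'\equiv1\pmod{4p}$ with $\sqrt p\le\log p'\le2\sqrt p$. By quadratic reciprocity, Theorem \ref{lps} applies. Let $B$ be the resulting graph, with degree $d=p+1$ and order $M$, which is even. Orient its edges arbitrarily and give each edge two \emph{slots}, so that there are $N=dM$ slots.

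Define $m$ by $2^{m-1}\le N<2^m$, and put
\[
k=\Big\lfloor\frac m{10\log_2d}\Big\rfloor.
\]
Then $m=\Theta(\sqrt d)$, and $B$ has girth greater than $k+1$. Let $C_0$ be a large absolute constant, and let $t=2^r-1$ be the least number of this form with
\[
t\ge C_0\,\frac{d\log k}{\sqrt k}.
\]
For large $p$ we have $m\le t\le d$ and $k=o(t)$. Put $X=\mathbb Z_t^m$ and $A=\{a\in\{\pm1\}^m:a_1=1\}$, so that $N/2<|A|\le N$.

The graph $G$ has vertex set $X\times V(B)$. Each \emph{fibre} $\{x\}\times V(B)$ carries a copy of $B$. Independently for each $x\in X$, choose a uniformly random injection $\sigma_x$ from $A$ to the slots. For all $x\in X$ and $a\in A$, add a \emph{long edge} from the head of the edge $\sigma_x(a)$ in fibre $x$ to the tail of the edge $\sigma_{x+a}(a)$ in fibre $x+a$. A \emph{line} of direction $a$ alternates between these long edges and the fibre edges $\sigma_x(a),\sigma_{x+a}(a),\dots$. Each fibre edge lies on at most two lines.

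The graph $G$ is simple and its degrees lie between $d$ and $3d$. Its order $n=Mt^m$ is even and satisfies $\log n=\Theta(m\log m)$.

\begin{lemma}\label{flow}
For every choice of the injections, $\tau(G)=\Omega(d/t)$.
\end{lemma}

\begin{proof}
By the eigenvalue bound, there is an $h=O(m/\log d)$ such that all $h$-step transition probabilities of the simple random walk on $B$ are at least $1/(2M)$. To move between prescribed vertices of a fibre, we use this walk conditioned on its endpoint.

Start at a vertex $u$ and choose independent uniform vectors $a_0,\dots,a_{r-1}\in\{\pm1\}^m$. Lines may be traversed both ways, so all these directions are available. For $j=0,\dots,r-1$, move within the current fibre to the long edge in direction $a_j$, and follow that line for $2^j$ long edges. At the end, move to a uniform vertex of the final fibre.

By binary expansion, $\sum_j2^ja_j$ takes every value in $X$ with probability at least $(t+1)^{-m}$. As $t\ge m$, the walk ends at any given vertex $v$ with probability at least $1/(3n)$. Condition on ending at $v$ and erase cycles to define $\mu_{uv}$.

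Now take $u$ uniformly at random, without conditioning. At any stage, the current fibre is uniform and independent of the $a_j$. In a fixed fibre, the long edge in a uniform direction has a given endpoint with probability at most $2d/2^m<2/M$. So each of the $r+1$ moves within fibres has a given fibre, start and end with probability at most $4/(|X|M^2)$. Such a move therefore uses a given edge with probability $O(h/(dn))$. The $j$-th line stretch uses a given edge with probability $O(2^j/(|X|2^m))=O(2^j/(dn))$.

Since $rh=O(m)=O(t)$, the whole walk uses a given edge $e$ with probability $O(t/(dn))$. Hence $\sum_{u,v}\mu_{uv}(e)\le3n^2\cdot O(t/(dn))=O(nt/d)$.
\end{proof}

By our choice of parameters,
\[
\frac dt=\Omega\Big(\frac{\sqrt k}{\log k}\Big)=\Omega\Big(\frac{\sqrt m}{(\log m)^{3/2}}\Big)=\Omega\Big(\frac{\sqrt{\log n}}{(\log\log n)^2}\Big).
\]
It remains to choose the injections so that almost no pairing has a realization.

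The \emph{displacement} $\Delta(P)\in\mathbb Z^m$ of a path $P$ is the sum of the vectors in $\{\pm1\}^m$ along which it traverses its long edges. A \emph{run} of $P$ is a maximal subpath that follows one line and begins and ends with long edges. Its \emph{size} is its number of long edges. A path with exactly $k$ edges and with run sizes $s_1,\dots,s_j$ is \emph{exceptional} if
\[
\|\Delta(P)\|_1>3m\,(s_1^2+\dots+s_j^2)^{1/2}.
\]

\begin{lemma}\label{exceptional}
With probability $1-o(1)$ there are at most $n$ exceptional paths.
\end{lemma}

\begin{proof}
An edge of $G$ at $(x,v)$ is specified by one of $3d$ labels: an edge of $B$ at $v$, or a slot of such an edge. Fix a starting vertex and a sequence of $k$ labels. Follow the labels, revealing the injections only as needed. Stop if a slot is empty, if the walk ceases to be a path, or if it returns to a fibre that it has left.

When the walk is about to leave a fibre $x$, at most one value of $\sigma_x$ has been revealed, namely the slot by which it entered. If it leaves by that slot, then by the girth of $B$ it has crossed just the edge of that slot, and the current run continues. Otherwise a new run begins. Given the past, the direction $a\in A$ of the new run takes any particular value with probability at most $1/(N-1)\le2/|A|$, and the sense in which it is traversed is already known.

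The new run visits fibres $x\pm ia$ with $1\le i\le k$. These are distinct from each other and from $x$. For each $i$ and each earlier fibre, at most one value of $a$ leads to that fibre, since $t$ is odd and $k<t$. Hence the walk returns to a fibre with probability at most $2k^3/|A|$.

Next fix a vector $s=(s_1,\dots,s_j)$ of nonzero integers with $\sum|s_i|\le k$. There are at most $3^k$ such vectors. For independent uniform $a^1,\dots,a^j\in A$ we have
\[
\PP\Big(\Big\|\sum_is_ia^i\Big\|_1>3m\|s\|_2\Big)\le2^me^{-2m}\le e^{-m}.
\]
Indeed, the first coordinate contributes at most $\sqrt k\,\|s\|_2\le m\|s\|_2$. For the other coordinates, apply Hoeffding's inequality to each choice of their signs. For the directions of the first $j$ runs of our walk, this probability is larger by a factor of at most $2^k$.

The expected number of exceptional paths is therefore at most
\[
n(3d)^k\big(6^ke^{-m}+2k^3/|A|\big)\le n2^{-m/2},
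\]
because $(18d)^k\le2^{m/5}$. Markov's inequality completes the proof.
\end{proof}

An \emph{$s$-segment} is a set of $s$ consecutive fibre edges of one line.

\begin{lemma}\label{segments}
With probability $1-o(1)$, for every $1\le s\le k$, every family of disjoint $s$-segments has fewer than $\lceil16\,dn\log(2s)/s^2\rceil$ members.
\end{lemma}

\begin{proof}
Denote this bound by $j$. A segment is specified by its first fibre and its direction, in at most $|X||A|\le dn$ ways. So there are at most $(e\,dn/j)^j\le s^{2j}$ families of $j$ segments.

Fix one family. We may assume that no pair of a fibre and a direction occurs twice in it, since otherwise it is never disjoint. Let $j_x$ be the number of its segments that pass through fibre $x$, so that $\sum_xj_x=js$. If $j_x>N/2$, their edges in that fibre cannot be distinct. Otherwise they are distinct with probability
\[
\prod_{i<j_x}\frac{N-2i}{N-i}\le\exp\Big(-\frac{j_x(j_x-1)}{2N}\Big).
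\]
The fibres are independent and $js/|X|\ge2$. By convexity, the family is disjoint with probability at most
\[
\exp\Big(-\frac{j^2s^2}{4dn}\Big)\le(2s)^{-4j}.
\]
A union bound over the families and over $s$ completes the proof.
\end{proof}

Fix injections for which both lemmas hold, and consider any $n/2$ edge-disjoint paths in $G$. Cut each of them into subpaths of exactly $k$ edges and one shorter remainder. The remainders and the exceptional subpaths contribute at most $\frac32nkm$ to $\sum_P\|\Delta(P)\|_1$.

There are at most $3dn/(2k)$ other subpaths. Their runs are edge-disjoint, and every run of size greater than $s$ contains an $s$-segment. Apply Lemma \ref{segments} for $s=1,2,4,\dots$ to the runs with size in $(s,2s]$. There are at most $dn$ runs of size one, so the squares of all the run sizes sum to $O(dn\log^2k)$. By Cauchy--Schwarz,
\[
\sum_P\|\Delta(P)\|_1\le\tfrac32nkm+3m\sqrt{\frac{3dn}{2k}}\sqrt{O(dn\log^2k)}\le\frac{nmt}{20},
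\]
provided that $C_0$ is large enough.

On the other hand, $\|\Delta(P)\|_1$ is at least the distance in the torus $X$ between the end fibres of $P$, that is, the sum of the cyclic distances in the $m$ coordinates. For two uniform points of $X$, these cyclic distances are independent, with mean $(1/4-o(1))t$. So all but a fraction $o(1)$ of the pairs of vertices are at distance at least $mt/5$. Consequently, almost every pairing has at least $n/3$ such pairs. A realization of such a pairing would have total displacement at least $nmt/15$, which is impossible. This proves Theorem \ref{lower}.\qed

\section{Conclusions and additional remarks}

The throughput can be computed in polynomial time, so Corollary \ref{cor} approximates $q(G)+1$ within a factor $(\log n)^{1/2+o(1)}$ for every simple graph. Theorem \ref{lower} shows that $\tau$ gives no better exponent. We do not claim an efficient algorithm for finding the paths, since our use of Theorem \ref{kls} is existential.

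For an edge-transitive graph, choosing shortest paths uniformly gives $\tau=\bar d/(2\bar\rho)$. Here $\bar d$ is the average degree and $\bar\rho$ is the average distance over all ordered pairs. Such a graph of large even order can be path-pairable only if $\bar d\ge\bar\rho$, and it is path-pairable as soon as
\[
\bar d\ge2\bar\rho\sqrt{\log n}\,(\log\log n)^5.
\]
This does not recover the constant factor that \cite{GMM} obtains for complete grids, and it says nothing about hypercubes, for which $\tau=1$. By Theorem \ref{lower}, results of that precision cannot follow from a bound on the throughput alone.

We have not determined the correct power of $\log\log n$, and we expect that none is needed in Theorem \ref{main}.

\begin{conjecture}
There is an absolute constant $C$ such that every graph $G$ of even order $n$ with $\tau(G)\ge C\sqrt{\log n}$ is path-pairable.
\end{conjecture}

\end{document}
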